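# A short proof of the biorthogonality and bispectrality of the Hahn rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsujimoto, Vinet and Zhedanov identified the Hahn polynomials and the Hahn rational functions as overlaps between eigenbases in a module of the meta Hahn algebra. They deduced their (bi)orthogonality, bispectrality and contiguity relations. We give a shorter proof of these results, with all constants. Biorthogonality follows from one Chu–Vandermonde sum and one product of power series. The recurrence, difference and contiguity relations follow from the term ratio of a single finite sum. We invoke no hypergeometric transformation formula and do not compute the tridiagonal matrices of the generators.

## 1. The theorem

Fix an integer $N\ge0$. Let $\alpha,\beta,\mu$ be indeterminates, and put

$$a=\alpha-\beta,\quad c=-2\beta-1,\quad b=N+c,\quad \hat\alpha=-\beta-\mu-1,\quad \hat\beta=\mu-\beta-1 .$$

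Thus $c=\hat\alpha+\hat\beta+1$. We work over $\mathbb F=\mathbb Q(\alpha,\beta,\mu)$, so each identity below holds at all complex parameter values where its terms are defined.

**The functions.** With $(z)_k=z(z+1)\cdots(z+k-1)$, let

$$G_m(x,y)=\sum_{k=0}^m\frac{(-m)_k(m+c)_k(-x)_k}{k!\,(-N)_k\,(y)_k},\qquad \sigma_m=\frac{(-1)^m(-N)_m}{(b+1)_m}.\tag{1}$$

The Hahn polynomials, the Hahn rational functions and their partners are

$$Q_m(x)=G_m(x,\hat\alpha+1),\qquad \mathcal U_m(x)=\mathcal U_m(x;a)=\sigma_mG_m(x,a-x),\qquad \mathcal V_m(x)=\mathcal U_m(N-x;\,b+2-a).$$

At $x=n\in\{0,\dots,N\}$, the terms with $k>n$ are omitted. This also defines $G_{N+1}(n,y)$, and gives $\mathcal U_{N+1}(n)=0$. Functions of index $-1$ will occur only with coefficient zero.

**The module.** On a space with basis $v_0,\dots,v_N$, and with $v_{-1}=v_{N+1}=0$, define

$$\begin{aligned}
Zv_n&=v_{n+1}-v_n,\\
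Xv_n&=(n-\alpha)v_n-(n-\beta)v_{n+1},\\
Vv_n&=\theta_nv_n-n(N+1-n)v_{n-1},\qquad \theta_n=(\beta-n)(n-\beta-1).
\end{aligned}\tag{2}$$

This is the two-diagonal representation of the meta Hahn algebra from [1]. Each of the matrices

$$V-\theta_n,\qquad X+\mu Z-(n-\alpha-\mu),\qquad X-(\alpha-n)Z$$

is triangular, and only its $n$th diagonal entry vanishes. Each therefore has a unique null vector with $n$th coordinate $1$. These vectors are denoted $e_n,f_n,d_n$ respectively. The left null vectors, viewed as linear forms with value $1$ on $v_n$, are denoted $e_n^*,f_n^*,d_n^*$.

The main result of [1] is spread over its Sections 7 and 8 (Propositions 3–11). We collect it in one statement.

**Theorem** (Tsujimoto–Vinet–Zhedanov). *Let $0\le m,m',n,n'\le N$.*

**(A) Biorthogonality.** *Put*

$$\mathcal W(n)=\binom Nn\frac{(1-a)_n(a-b-1)_{N-n}}{(-b)_N},\qquad h_m=\frac{m!\,(-N)_m(m+c)_m}{(b+1)_m(c+1)_{2m}}.$$

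*Then*

$$\sum_{n=0}^N\mathcal W(n)\mathcal V_m(n)\mathcal U_{m'}(n)=h_m\delta_{mm'},\qquad \sum_{m=0}^N\frac{\mathcal V_m(n)\mathcal U_m(n')}{h_m}=\frac{\delta_{nn'}}{\mathcal W(n)}.\tag{3}$$

**(B) Bispectrality and contiguity.** *Put*

$$\Delta_+=\frac{(m+b+1)(m+c)}{2m+c+1}\,[\mathcal U_{m+1}(n)-\mathcal U_m(n)],\qquad \Delta_-=\frac{m(m-N-1)}{2m+c-1}\,[\mathcal U_{m-1}(n)-\mathcal U_m(n)].$$

*Then*

$$(n-m-a)\Delta_++(n+m-a+c)\Delta_-=a(2m+c)\,\mathcal U_m(n),\tag{4}$$

$$\begin{aligned}&(n-a)(n-a+1)(n-N)\,[\mathcal U_m(n+1)-\mathcal U_m(n)]\\&\quad+n(n-m-a)(n+m-a+c)\,[\mathcal U_m(n-1)-\mathcal U_m(n)]=a\,m(m+c)\,\mathcal U_m(n),\end{aligned}\tag{5}$$

$$a\,\mathcal U_m(n;a+1)=(a-n)\,\mathcal U_m(n)+n\,\mathcal U_m(n-1),\tag{6}$$

$$a(2m+c)\,\mathcal U_m(n;a+1)=(n-a)(\Delta_++\Delta_-).\tag{7}$$

*The functions $\mathcal V_m$ satisfy the relations obtained by substituting $(n,a)\mapsto(N-n,\,b+2-a)$. The Hahn polynomials satisfy*

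$$\begin{aligned}&\frac{(m+\hat\alpha+1)(m-N)(m+c)}{2m+c+1}[Q_{m+1}(n)-Q_m(n)]\\&\quad-\frac{m(m+\hat\beta)(m+b)}{2m+c-1}[Q_{m-1}(n)-Q_m(n)]=(2m+c)\,n\,Q_m(n),\end{aligned}\tag{8}$$

$$\begin{aligned}&(n-N)(n+\hat\alpha+1)[Q_m(n+1)-Q_m(n)]\\&\quad+n(n-N-\hat\beta-1)[Q_m(n-1)-Q_m(n)]=m(m+c)\,Q_m(n).\end{aligned}\tag{9}$$

**(C) Overlaps.** *Put $\nu_m=\dfrac{N!\,(c+1)_{2m}}{m!\,(-N)_m(-b)_N}$. Then*

$$d_n^*(e_m)=\frac{(b+1)_m}{(m+c)_m}\,\frac{(1-a)_n}{n!}\,\mathcal U_m(n),\qquad e_m^*(Zd_n)=-\nu_m\,\frac{(a-b-1)_{N-n}}{(N-n)!}\,\mathcal V_m(n),\tag{10}$$

$$f_n^*(e_m)=\frac{N!}{(N-m)!\,(m+c)_m}\,\frac{(-1)^n(\hat\alpha+1)_n}{n!}\,Q_m(n),\tag{11}$$

$$e_m^*(f_n)=\frac{N!\,(\hat\alpha+1)_m}{m!\,(\hat\beta+1)_m(2m+c+1)_{N-m}}\,\frac{(-1)^n(\hat\beta+1)_{N-n}}{(N-n)!}\,Q_m(n).\tag{12}$$

*The matrices (11) and (12) are mutually inverse. Their two products are the orthogonality relations of the Hahn and dual Hahn polynomials.*

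**Comparison with the formulas in [1].**

- That paper uses the basis $v_n/g_n$, where $g_n=a_0\cdots a_{n-1}$ is a product of arbitrary nonzero constants. This multiplies $d_n^*(e_m)$ and $f_n^*(e_m)$ by $g_n/g_m$, and the other two overlaps by $g_m/g_n$.
- Its constants agree with ours because $(-b)_N=(-b)_{N-2m}(c+1)_{2m}$. Its second biorthogonality relation is ours multiplied by $\mathcal W(0)$.
- Its generalized eigenvalue forms of (4) and (5) result from collecting the terms in $n$ and in $m(m+c)$, respectively.
- The arXiv version prints (7) with $a-n$ in place of $n-a$. This is a sign misprint: for $m=0$ one has $\Delta_+=ac/(n-a)$.

## 2. Earlier proofs and what is new

The properties of $Q_m$ are classical [8]. For the rational functions, the existing arguments are as follows.

- Tsujimoto, Vinet and Zhedanov [2] prove the off-diagonal part of the first relation in (3) from a pencil of difference operators and an adjointness identity. They do not compute $h_m$, and they obtain the recurrence from contiguity relations for ${}_3F_2$ series.
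- Vinet and Zhedanov [3] use a differential model of the algebra and solve the adjoint eigenvalue problems. They need restricted Gauss and Pfaff transformations for Jacobi polynomials with a negative integer parameter.
- For the $q$-analogue, Bussière, Gaboriaud, Vinet and Zhedanov [4] obtain the norm as a limit of Wilson's ${}_{10}\phi_9$ biorthogonality.
- The proof in [1] expands six eigenbases. It applies ${}_3F_2$ transformations four times to identify $e_m^*(f_n)$ and $e_m^*(Zd_n)$. Part (B) is then read from tables of matrix elements.
- The shortest treatment I know is that of Crampé, Labriet, Morey and Vinet [5]. They obtain (3) from four triangular changes of basis. One of their two compositions is a sum over $\max(m,n)\le i\le N$. As in [1], this is a ${}_3F_2$ with numerator parameters $m-N$ and $n-N$, and its transformation into the partner function is left implicit. Bispectrality rests on six bidiagonal or tridiagonal actions whose verification is left to the reader.

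The theorem is not new. What is new is a proof that removes these steps, in three ways.

1. **Part (A) needs no operators or matrix inversion formulas.** At $x=N$, the sum (1) collapses to a Chu–Vandermonde sum. A product of two power series then produces the weight, the partner and the norm together.
2. **Part (B) is proved for the single function $G_m(x,y)$.** The polynomials are its restriction to a line $y=\text{const}$, and the rational functions, up to $\sigma_m$, are its restriction to a line $x+y=\text{const}$. In particular, (4) and (8) are the same identity.
3. **Part (C) needs no separate solution of the transposed problems.** The forms $e_m^*$ come from the proof of (A), and all four overlaps are instances of one coefficient formula.

Several ideas are borrowed. The model of the module by Jacobi polynomials and binomials is due to [3], as is the view of the generalized eigenvalue problem as a special case of the pencil $X+\mu Z$. Formula (14) below is essentially their overlap computation. Section 3 is a power series analogue of Koelink's derivation [6] of continuous Hahn orthogonality from Jacobi orthogonality by Parseval's identity. Letting a Hahn parameter vary, with the degree rather than the variable, is used in [7]. Summing a term ratio is a classical way to obtain contiguous relations.

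Apart from linear algebra, we use only the binomial series and the Chu–Vandermonde sum

$$\sum_{k=0}^m\frac{(-m)_k(u)_k}{k!\,(y)_k}=\frac{(y-u)_m}{(y)_m}.$$

## 3. Proof of (A)

Put $s=1-t$. Powers of $s$ are formal binomial series in $t$, and $[t^n]$ extracts the coefficient of $t^n$. For $0\le m\le N$, let

$$P_m(t)=\sigma_m\sum_{k=0}^m\frac{(-m)_k(m+c)_k}{k!\,(-N)_k}\,t^k .$$

Its leading coefficient is $\kappa_m=(m+c)_m/(b+1)_m$. The binomial series gives

$$[t^n]\,s^{n+y-1}t^k=\frac{(-1)^n(y)_n}{n!}\,\frac{(-n)_k}{(y)_k}.$$

Hence

$$[t^n]\,s^{n+y-1}P_m=\frac{(-1)^n(y)_n}{n!}\,\sigma_mG_m(n,y).\tag{13}$$

For $y=a-n$, this reads

$$[t^n]\,s^{a-1}P_m=\frac{(1-a)_n}{n!}\,\mathcal U_m(n;a).\tag{14}$$

Define the linear form

$$\Lambda(g)=\frac{N!}{(-b)_N}\,[t^N]\,s^bg .$$

Take $n=N$ and $y=c+j+1$ in (13), where $j\ge0$ is an integer. The factors $(-N)_k$ in $G_m(N,y)$ cancel, so the Chu–Vandermonde sum applies. Since $(-b)_N=(-1)^N(c+1)_N$, we get

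$$\Lambda(s^jP_m)=\sigma_m\,\frac{(c+j+1)_N}{(c+1)_N}\,\frac{(j+1-m)_m}{(c+j+1)_m}=\sigma_m\,\frac{(b+1)_j\,(j+1-m)_m}{(c+1)_{j+m}}.$$

This vanishes for $j<m$ and equals $(-1)^m m!\,(-N)_m/(c+1)_{2m}$ for $j=m$. As a polynomial in $s$, each $P_m$ has leading term $(-1)^m\kappa_ms^m$. Therefore

$$\Lambda(P_mP_{m'})=h_m\delta_{mm'}.\tag{15}$$

Now factor

$$s^bP_mP_{m'}=\bigl(s^{a-1}P_{m'}\bigr)\bigl(s^{(b+2-a)-1}P_m\bigr)$$

and expand both factors by (14). Then (15) becomes

$$\frac{N!}{(-b)_N}\sum_{n=0}^N\frac{(1-a)_n}{n!}\,\mathcal U_{m'}(n)\,\frac{(a-b-1)_{N-n}}{(N-n)!}\,\mathcal V_m(n)=h_m\delta_{mm'}.$$

This is the first relation in (3). The second follows because a left inverse of a square matrix is also a right inverse. ∎

## 4. Proof of (B)

In this section we treat $N,c,x,y$ as independent indeterminates, with $b=N+c$. In the final identities we first put $x=n$ and then give $N$ its integer value. In that order no denominator vanishes, even when $m=N$.

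Write $G=G_m(x,y)=\sum_{k\ge0}T_k$. Here $T_k=T_k(m)$ is the summand in (1), which vanishes for $k>m$. Its term ratio is

$$(k+1)T_{k+1}=(k-m)(k+m+c)R_k,\qquad\text{where } R_k=\frac{k-x}{(k-N)(k+y)}\,T_k.\tag{16}$$

### Shifting $m$

Directly from (1),

$$(k+1)\,T_{k+1}(m+1)=-\frac{(m+1)(k+m+c+1)}{m+c}\,(k+m+c)R_k .$$

Subtract (16), and use $(m+1)(k+m+c+1)+(k-m)(m+c)=(k+1)(2m+c+1)$. This gives the first of the two identities

$$\frac{m+c}{2m+c+1}\,[T_{k+1}(m+1)-T_{k+1}(m)]=-(k+m+c)R_k,$$

$$\frac{m}{2m+c-1}\,[T_{k+1}(m-1)-T_{k+1}(m)]=-(k-m)R_k.$$

For fixed $k$, the first is an identity of rational functions of $m$. Since $T_k(-m-c)=T_k(m)$, replacing $m$ by $-m-c$ gives the second.

Summing the left sides over $k\ge0$ gives

$$E_+=\frac{m+c}{2m+c+1}(G_{m+1}-G_m),\qquad E_-=\frac{m}{2m+c-1}(G_{m-1}-G_m).$$

For a polynomial $\ell$ of degree at most one, linear interpolation says that

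$$\ell(m)(k+m+c)-\ell(-m-c)(k-m)=(2m+c)\,\ell(k).$$

Hence

$$\ell(m)E_+-\ell(-m-c)E_-=-(2m+c)\sum_k\ell(k)R_k.\tag{17}$$

Put $D_+=(m-N)E_+$ and $D_-=(m+b)E_-$. We make two choices of $\ell$.

First take $\ell(k)=(k-N)(k+y)-(k-m)(k+m+c)$. By (16), $\ell(k)R_k=(k-x)T_k-(k+1)T_{k+1}$, which sums to $-xG$. So

$$(m+y)D_+-(m+c-y)D_-=(2m+c)\,xG.\tag{18}$$

Next take $\ell(k)=k-N$. Then $\ell(k)R_k=T_k-(x+y)T_k/(k+y)$, and $\sum_k yT_k/(k+y)=G_m(x,y+1)$. So

$$D_++D_-+(2m+c)G=(2m+c)\,\frac{x+y}{y}\,G_m(x,y+1).\tag{19}$$

At $(x,y)=(n,\hat\alpha+1)$, equation (18) is (8).

At $(x,y)=(n,a-n)$, the relation $(m+b+1)\sigma_{m+1}=(N-m)\sigma_m$ gives

$$\Delta_+=-\sigma_m\bigl(D_++(m+c)G\bigr),\qquad \Delta_-=-\sigma_m\bigl(D_-+mG\bigr).$$

Thus (19) is (7). Likewise (18) becomes

$$-(m+y)\Delta_++(m+c-y)\Delta_-=(2m+c)(x+y)\,\sigma_mG,$$

which is (4).

### Shifting $x$ and $y$

Put

$$I=\sum_k\frac{kT_k}{k-1-x},\qquad J=\sum_k\frac{kT_k}{k+y},\qquad K=\sum_kkT_k .$$

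The rule $(z+1)_k/(z)_k=(z+k)/z$ gives, term by term,

$$G_m(x+1,y)=G-I,\qquad G_m(x-1,y)=G-\frac Kx,\qquad G_m(x,y+1)=G-J,\tag{20}$$

$$G_m(x+1,y-1)=G-\frac{x+y}{y-1}\,I,\qquad G_m(x-1,y+1)=G-\frac{x+y}{x}\,J.\tag{21}$$

Eliminating $J$ between the two formulas that contain it, with $x+y=a$, gives (6).

Put $\lambda=m(m+c)$, so that $(k-m)(k+m+c)=k(k+c)-\lambda$. Multiply (16) by $(k-N)/(k-x)$, sum over $k$, and shift the index on the left:

$$\sum_k\frac{k(k-1-N)}{k-1-x}\,T_k=\sum_k\frac{k(k+c)-\lambda}{k+y}\,T_k .$$

The left side is $K+(x-N)I$. The right side is $K+(c-y)J-\lambda(G-J)/y$. Therefore

$$\lambda G=y(N-x)\,I+(m+y)(m+c-y)\,J.$$

Multiply by $\sigma_m(x+y)$, substitute (21), and set $y=a-x$. The result is (5).

Multiplying (16) instead by $(k-N)(k+y)/(k-x)$ and summing gives

$$\sum_k\frac{k(k-1-N)(k-1+y)}{k-1-x}\,T_k=\sum_kk(k+c)T_k-\lambda G .$$

Since

$$\frac{(k-1-N)(k-1+y)}{k-1-x}=k-1+x+y-N+\frac{(x-N)(x+y)}{k-1-x},$$

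this says that

$$\lambda G=(N-x)(x+y)\,I+(b+1-x-y)\,K.$$

By (20), with $y=\hat\alpha+1$, this is (9).

The relations for $\mathcal V_m$ follow from its definition by substitution. ∎

### A consequence of (9)

For $m\le N$, we have proved (9) with an indeterminate $x$ in place of $n$. The substitution $(x,\hat\alpha,\hat\beta)\mapsto(N-x,\hat\beta,\hat\alpha)$ exchanges its two coefficients. So $G_m(N-x,\hat\beta+1)$ is a polynomial of degree $m$ satisfying the same eigenvalue equation as $Q_m$.

The polynomials $Q_0,\dots,Q_m$ span the polynomials of degree at most $m$ and have distinct eigenvalues. Hence $G_m(N-x,\hat\beta+1)$ is a multiple of $Q_m$. Comparing leading coefficients gives the classical symmetry

$$G_m(N-x,\hat\beta+1)=(-1)^m\frac{(\hat\alpha+1)_m}{(\hat\beta+1)_m}\,Q_m(x).\tag{22}$$

## 5. Proof of (C)

Identify the module with $\mathbb F[[t]]/(t^{N+1})$ by $v_n=t^n$. With $\partial=d/dt$, the first two lines of (2) read

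$$Z=-s,\qquad X=ts\,\partial+\beta t-\alpha .$$

**The $e$-bases.** The coefficients $p_k$ of $P_m$ satisfy

$$(k+1)(k-N)\,p_{k+1}=(k-m)(k+m+c)\,p_k=(\theta_m-\theta_k)\,p_k .$$

By (2), this says that $VP_m=\theta_mP_m$. Thus $e_m=P_m/\kappa_m$.

The forms $e_m^*$ are the dual basis of the $e_m$. Indeed, the dual basis consists of left eigenvectors, and it has the required normalization because $t^m-e_m$ is a combination of $e_0,\dots,e_{m-1}$. By (15),

$$e_m^*(g)=\frac{\kappa_m}{h_m}\,\Lambda(P_mg)=\nu_m\,[t^N]\,s^bP_m\,g .$$

**The $f$-bases.** Put $y=\hat\alpha+1=-\beta-\mu$, so that $X+\mu Z=ts\,\partial-yt-\alpha-\mu$. Then

$$f_n=t^ns^{-n-y},\qquad f_n^*(g)=[t^n]\,s^{n+y-1}g .$$

The first formula holds because $ts\,\partial(t^ns^{-n-y})=(n+yt)\,t^ns^{-n-y}$.

For the second, the stated form takes the value $[t^{n-j}]\,s^{n-j-1}$ on $f_j$. This equals $\delta_{nj}$, since for $j<n$ the polynomial $s^{n-j-1}$ has degree less than $n-j$. So the form is a left eigenvector, and its value on $t^n$ is $1$.

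**The $d$-bases.** The entries of $f_n$ and $f_n^*$ are polynomials in $\mu$, so we may put $\mu=n-\alpha$. Then $X+\mu Z-(n-\alpha-\mu)$ becomes $X-(\alpha-n)Z$, and $n+y$ becomes $a$. Hence

$$d_n=t^ns^{-a},\qquad d_n^*(g)=[t^n]\,s^{a-1}g .$$

**The overlaps.** Substituting these formulas gives

$$d_n^*(e_m)=\kappa_m^{-1}\,[t^n]\,s^{a-1}P_m,\qquad e_m^*(Zd_n)=-\nu_m\,[t^{N-n}]\,s^{b+1-a}P_m,$$

$$f_n^*(e_m)=\kappa_m^{-1}\,[t^n]\,s^{n+\hat\alpha}P_m,\qquad e_m^*(f_n)=\nu_m\,[t^{N-n}]\,s^{N-n+\hat\beta}P_m .$$

By (14), the first line is (10). By (13) and (22), the second line is (11) and (12). The constants match because

$$\frac{\sigma_m}{\kappa_m}=\frac{N!}{(N-m)!\,(m+c)_m},\qquad (-1)^{N+m}\nu_m\sigma_m=\frac{N!\,(c+1)_{2m}}{m!\,(c+1)_{N+m}}=\frac{N!}{m!\,(2m+c+1)_{N-m}} .$$

Finally, $f_n^*(e_m)$ and $e_m^*(f_n)$ are the two transition matrices between the bases $(e_m)$ and $(f_n)$, so they are mutually inverse. ∎

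**Remark.** The proof did not use the defining relations of the meta Hahn algebra, but the same model verifies them. Put $r=2\beta t-N$ and $V_0=ts\,\partial^2+r\,\partial$, so that $V=V_0-\beta(\beta+1)$. The Leibniz rule gives

$$[Z,X]=-ts=Z^2+Z,\qquad [V,Z]=2ts\,\partial+r=2X+2\alpha-N,$$

$$[X,V]=(2t-1)V_0+2ts\,\partial-\beta r=VZ+ZV+V+(\beta+1)(N-\beta).$$

These are the relations of [1], with $\eta=2\alpha-N$ and $\xi=(\beta+1)(N-\beta)$.
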